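\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theor}{Theorem}[section]
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[2]{\medskip\noindent$\bullet$ \textsc{Step #1.} \textit{#2}}
\newcommand{\point}[1]{\medskip\noindent$\bullet$ \textsl{#1}}

\begin{document}

\title{\bf Existence, instantaneous extinction\\ and the exact rate of mass loss for singular\\ diffusion driven by a Markov generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
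We solve the existence problem with nonnegative integrable data for $\partial_tu=L\phi(u)$, where $L$ is any irreducible Markov generator on a measure space and $\phi$ is increasing with $\phi(0+)=-\infty$. The answer depends on one constant $\kappa(L,\phi)\in[0,\infty]$, given by a variational formula. The limit solution has mass exactly $(\|u_0\|_1-\kappa t)_+$, and no weak solution loses mass more slowly. Transient operators have $\kappa=\infty$, which means instantaneous extinction, while every recurrent operator has $\kappa=0$ for some $\phi$. On recurrent graphs and manifolds, and for recurrent L\'evy operators, the existence threshold for $\phi(u)=-u^{-n}$ is $n=2/d_s-1$, where $d_s$ is the spectral dimension. For symmetric L\'evy operators, and for some operators with measurable coefficients, we compute $\kappa$ for every $\phi$ by an integral test. In particular, the rate $4\pi$ at which the planar Ricci flow loses area is the $4\pi$ of the heat kernel, and it persists on $\Z^2$. We also treat the elliptic problem and answer a question of Bonforte, Segatti and V\'azquez on the Dirichlet problem.
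\end{abstract}

\section{Introduction}

This paper concerns the solvability, in the class of nonnegative functions of finite mass, of the problem
\begin{equation}\label{eq}
\partial_tu=L\phi(u),\qquad u(0)=u_0\in L^1_+ .
\end{equation}
Here $L$ is a linear diffusion operator, local or nonlocal, and $\phi$ is an increasing function which is \textsl{singular}, in the sense that $\phi(0+)=-\infty$. The model nonlinearities are
\[
\phi_0(u)=\log u,\qquad \phi_n(u)=1-u^{-n}\quad(n>0).
\]
Diffusion at low densities is then so fast that the whole mass may reach infinity in zero time, in which case there is no solution at all.

For $L=\Delta$ in $\R^N$, V\'azquez \cite{V1} proved that this happens when $N\ge3$ and $n\ge0$, when $N=2$ and $n>0$, and when $N=1$ and $n\ge1$. For $N=1$ and $n<1$ there are solutions that conserve mass \cite{ERV}. The remaining case, $N=2$ and $n=0$, is the Ricci flow of the plane. Its maximal solutions lose exactly $4\pi$ units of mass per unit time, and the other solutions lose more \cite{DP1,DD,RVE}; see \cite{GT} for general surfaces. Non-integrable data were studied by Daskalopoulos and del Pino \cite{DP2}.

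For $L=-(-\Delta)^s$, $0<s<1$, Bonforte, Segatti and V\'azquez \cite{BSV} proved instantaneous extinction for $\phi_n$ except when $N=1$ and either $n<2s-1$ or $(s,n)=(1/2,0)$. They extended the result to more singular nonlinearities, to the elliptic equation and to bounded domains, where they left the one-dimensional range open. V\'azquez \cite{V2} then constructed mass conserving solutions for $n<2s-1$. The survey \cite{V3} describes what is known about conservation and loss of mass for these and related equations.

\medskip

\noindent{\sc The general problem.} These results rest on scaling, explicit kernels, special solutions or conformal geometry. They do not say which property of $L$ decides existence, nor whether the constant rate of mass loss is a peculiarity of the Ricci flow. We answer both questions, without assuming that $L$ is symmetric, regularizing or scale invariant, or that $\phi$ is concave or homogeneous.

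The linear law turns out to be universal. For every pair $(L,\phi)$ there is a constant $\kappa\in[0,\infty]$ such that the solution obtained by the natural approximation satisfies
\[
\|\bar u(t)\|_1=\big(\|u_0\|_1-\kappa t\big)_+ ,
\]
and no solution keeps more mass. Conservation of mass and instantaneous extinction are the cases $\kappa=0$ and $\kappa=\infty$. Solutions exist for some singular $\phi$ if and only if $L$ is recurrent. How singular $\phi$ may be is governed by the growth of the linear resolvent at the bottom of the spectrum. For a wide class of operators this growth gives the value of $\kappa$. In that class, if the heat kernel satisfies $p_t(o,o)\sim1/(ct)$ as $t\to\infty$, then logarithmic diffusion loses mass at rate exactly $c$.

A result of a similar spirit for non-singular $\phi$ is the characterization of stochastic completeness by uniqueness of bounded solutions, due to Grillo, Ishige and Muratori \cite{GIM}. See \cite{BHSW1,BHSW2} for the non-singular theory on graphs.

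\medskip

\noindent{\sc Method.} We define $\kappa$ as the least total flux of a Lyapunov function for $L$ that grows fast enough for $\phi$. The filling scheme of ergodic theory \cite{CO,Ro} allows us to move the source of such a function onto any prescribed datum. This produces a supersolution of the time-integrated equation with almost minimal flux, and it replaces the special solutions of the earlier works. Conversely, an average of any weak solution is one of these Lyapunov functions. Integration in time is a classical device for these equations and is used in \cite{DP2,BSV}. The approximation scheme is that of \cite{V1,BSV}, and we solve it by the $L^1$ theory of \cite{BS,CL,CP}. Since monotonicity in time is not available for general $\phi$, we prove instantaneous extinction with a discrete form of B\'enilan's integral inequality \cite{Be}.

\section{Setting, limit solutions and main results}\label{sec.main}

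Let $(X,m)$ be a $\sigma$-finite measure space. Unmarked integrals are taken over $X$ with respect to $m$, and relations between functions hold almost everywhere. By a \textsl{Markov generator} we mean the generator $L$ of a strongly continuous semigroup $P_t$ of positive contractions of $L^1$ which also contract the $L^\infty$ norm. This includes the generators of all symmetric Dirichlet forms and all L\'evy operators.

We write $G_\la=(\la-L)^{-1}$ for the resolvent and $G^*_\la$ for its adjoint. Both are extended to nonnegative measurable functions by monotone convergence. We put
\[
R=G_1,\qquad G_0=\lim_{\la\downarrow0}G_\la=\sum_{j\ge1}R^j .
\]
Throughout, $L$ is \textsl{irreducible}: $Rf>0$ whenever $0\le f\not\equiv0$. By Hopf's decomposition \cite[Section 3.1]{K}, $L$ is then either \textsl{transient}, $G_0f<\infty$ for all $f\in L^1_+$, or \textsl{recurrent}, $G_0f\equiv\infty$ whenever $0\le f\not\equiv0$. We call $L$ \textsl{conservative} if $\la G_\la1=1$ for all $\la>0$.

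We need to apply $L$ to functions that grow at infinity. For $z$ finite and $F\in L^1$ we write $Lz\le F$ if
\begin{equation}\label{ext}
G_\la|z|<\infty\quad\text{and}\quad\la G_\la z-z\le G_\la F\qquad\text{for all }\la\ge1 .
\end{equation}
The relations $Lz\ge F$ and $Lz=F$ are defined in the same way. On $D(L)$ they have their usual meaning.

A \textsl{singular nonlinearity} is a function $\phi\in C^1(0,\infty)$ with
\[
\phi'>0,\qquad\phi(0):=\phi(0+)=-\infty,\qquad\phi(1)=0,\qquad\phi(r)\le Cr .
\]
The third condition is a normalization, and the last one is no restriction for bounded data. We set $b(y)=\phi^{-1}(-y)$ for $y\ge0$. This function decreases from $1$ to $0$.

As in \cite{V1,BSV}, for $0<\eps\le1$ we solve the non-singular problem
\begin{equation}\label{approx}
\partial_tv_\eps=L\phi^\eps(v_\eps),\qquad v_\eps(0)=u_0,\qquad\phi^\eps(v):=\phi(v+\eps)-\phi(\eps).
\end{equation}
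The functions $u_\eps=v_\eps+\eps$ decrease as $\eps\downarrow0$, and $\bar u=\lim u_\eps$ is the \textsl{limit solution}. If $L$ carries a Dirichlet condition, then $u_\eps$ has boundary value $\eps$.

\begin{defn}\label{def.sol}
Let $L$ be conservative. A function $u\ge0$ on $X\times(0,T)$ is a \textsl{weak solution} of \eqref{eq} if, for every $0<t<T$, it is integrable on $X\times(0,t)$, $u(t)\in L^1$, $\int_0^t|\phi(u)|\dd t'<\infty$, and
\begin{equation}\label{weak}
LW(t)=u_0-u(t),\qquad W(t):=-\int_0^t\phi(u)\dd t' .
\end{equation}
It is a \textsl{weak subsolution} if this holds with $LW(t)\le u_0-u(t)$. A \textsl{strong solution} is a function $u\in C([0,T);L^1)\cap W^{1,1}_{loc}(0,T;L^1)$ with $u(0)=u_0$ and $L\phi(u)=\partial_tu$ for almost every $t$.
\end{defn}

No energy condition is imposed. For L\'evy operators every distributional solution of finite mass is a weak subsolution, see Section \ref{sec.weak}.

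\begin{defn}
Let $L$ be conservative. A \textsl{barrier with source} $f\in L^1$ is a finite function $w\ge0$ such that $Lw\le f$ and $\int b(w)<\infty$. The \textsl{critical flux} is
\[
\kappa=\kappa(L,\phi):=\inf\Big\{\int f\ :\ f\text{ is the source of a barrier}\Big\}.
\]
We put $\kappa=\infty$ if there is no barrier or if $L$ is not conservative.
\end{defn}

We will see that $\kappa\ge0$. For example, for $L=\Delta$ in $\R^2$ and $\phi=\log$, the function $\alpha\log(1+|x|^2)$ is a barrier when $\alpha>1$, and its source has integral $4\pi\alpha$.

\begin{theor}\label{th.law}
Let $L$ be an irreducible Markov generator, $\phi$ a singular nonlinearity, and $0\not\equiv u_0\in L^1_+$. Put $T^*=\|u_0\|_1/\kappa\in[0,\infty]$.

\smallskip\noindent{\rm(i)} For every $t>0$ the limit solution satisfies
\begin{equation}\label{law}
\|\bar u(t)\|_1=\big(\|u_0\|_1-\kappa t\big)_+ .
\end{equation}
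{\rm(ii)} If $\kappa<\infty$, then $\bar u\in C([0,\infty);L^1)$, and $\bar u$ is a weak solution on $(0,T^*)$. In particular it is positive almost everywhere there.

\smallskip\noindent{\rm(iii)} Let $L$ be conservative. Every weak subsolution satisfies $\|u(t)\|_1\le\|u_0\|_1-\kappa t$, and every strong solution satisfies $u\le\bar u$. Hence a weak solution on $(0,T)$ exists if and only if $T\le T^*$.
\end{theor}

It remains to find $\kappa$. The first result is qualitative.

\begin{theor}\label{th.rec}
If $L$ is transient, then $\kappa(L,\phi)=\infty$ for every singular $\phi$. If $L$ is recurrent, then $\kappa(L,\phi)=0$ for some singular $\phi$.
\end{theor}

Let now $L$ be recurrent. Fix a bounded probability density $h$ and put
\[
g(\la)=\|G_\la^*h\|_\infty .
\]
On a graph, with $h$ concentrated at a vertex $o$, this is $\int_0^\infty e^{-\la t}p_t(o,o)\dd t$. The function $g$ is continuous and nonincreasing, with limits $\infty$ at $0$ and $0$ at $\infty$. For $y>0$ we define
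\[
\Lambda(y)=\max\{\la:g(\la)\ge y\},\qquad V(y)=\frac1{y\Lambda(y)},
\]
and then
\begin{equation}\label{kstar}
\kappa_*=\inf\Big\{c>0:\ \int_0^1V\Big(\frac{|\phi(r)|}c\Big)\dd r<\infty\Big\}\in[0,\infty].
\end{equation}
The following condition says that the heat kernel is essentially largest on the diagonal.

\medskip\noindent{\bf(D)} $L$ is symmetric, and there are a constant $C_0$ and a bounded function $p(t)\ge0$ such that, almost everywhere in $X$,
\[
\int_0^\infty\big(P_th-p(t)\big)_+\dd t\le C_0,\qquad\int_0^\infty\big(p(t)-P_th\big)_+\dd t<\infty .
\]

\begin{theor}\label{th.test}
Let $L$ be recurrent. Then $\kappa\ge\kappa_*$ for every singular $\phi$, and $\kappa=\kappa_*$ if {\rm(D)} holds. For $\phi=\log$,
\begin{equation}\label{klog}
\kappa_*=\limsup_{\la\downarrow0}\frac{\log(1/\la)}{g(\la)} .
\end{equation}
For $\phi=\phi_n$ with $n>0$ we have $\kappa_*=0$ if
\begin{equation}\label{kpow}
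\int_0^1\frac{\dd\la}{\la^2g(\la)^{1+1/n}}<\infty,
\end{equation}
and $\kappa_*=\infty$ otherwise.
\end{theor}

The critical exponent can be found under a purely local condition.

\medskip\noindent{\bf(H)} There are $h_1\in L^1_+$ and a set $K$ with $0<m(K)<\infty$ such that $G_\la^*h_1\ge g(\la)$ on $K$ for $0<\la<1$.

\medskip\noindent For a suitable $h$, condition (H) holds on all countable spaces, for the Laplacian of any connected Riemannian manifold, and for all L\'evy operators; see Section \ref{sec.ex}. We define the \textsl{spectral dimension} $d_s\in[0,2]$ of a recurrent operator by
\[
1-\frac{d_s}2=\liminf_{\la\downarrow0}\frac{\log g(\la)}{\log(1/\la)} .
\]
On a graph with $p_t(o,o)\asymp t^{-d/2}$ for large $t$ and $d\le2$, this gives $d_s=d$.

\begin{theor}\label{th.exp}
Let $L$ be recurrent and $n_c=2/d_s-1\in[0,\infty]$. If $n>n_c$, then $\kappa(L,\phi_n)=\infty$. If {\rm(H)} holds and $0\le n<n_c$, then $\kappa(L,\phi_n)=0$.
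\end{theor}

We single out two applications. A L\'evy operator on $\R^N$ or $\Z^N$ is the generator of a process with stationary independent increments. Its symbol is defined by $Le^{ix\cdot\xi}=-\Psi(\xi)e^{ix\cdot\xi}$.

\begin{cor}\label{cor.levy}
Let $L$ be an irreducible L\'evy operator on $\R^N$ or $\Z^N$.

\smallskip\noindent{\rm(i)} If $N\ge3$, then $\kappa=\infty$ for every singular $\phi$.

\smallskip\noindent{\rm(ii)} If $N=2$, then $\kappa(L,\phi_n)=\infty$ for $n>0$. If the process at time one has mean zero and finite covariance matrix $\Sigma$, then
\[
\kappa(L,\log)=2\pi\sqrt{\det\Sigma}.
\]
In all other cases $\kappa(L,\log)=\infty$.

\smallskip\noindent{\rm(iii)} If $L$ is symmetric, then for every singular $\phi$ the constant $\kappa$ is given by \eqref{kstar}, with $g$ replaced by
\[
g_1(\la)=(2\pi)^{-N}\int_{|\xi|<1}\frac{\dd\xi}{\la+\Psi(\xi)},
\]
provided $g_1$ is unbounded. If $g_1$ is bounded, then $\kappa=\infty$.
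\end{cor}

\begin{cor}\label{cor.rough}
Let $L=\mathrm{div}(A(x)\nabla)$ in $\R^2$, with $A$ symmetric, measurable, bounded and uniformly elliptic. Alternatively, let $L$ be the operator in $\R$ with a symmetric measurable jump kernel comparable to $|x-y|^{-2}$. If $p_t$ is the heat kernel of $L$, then
\[
\kappa(L,\log)=\limsup_{T\to\infty}\frac{\log T}{\int_1^Tp_t(0,0)\dd t}\in(0,\infty).
\]
\end{cor}

\noindent\textbf{Remarks.} (i) For $\Psi=|\xi|^{2s}$, $0<s\le1$, the function $g_1$ is bounded if $N>2s$. It is comparable to $\la^{1/(2s)-1}$ if $N=1<2s$. It is asymptotic to $(4\pi)^{-1}\log(1/\la)$ if $N=2s=2$, and to $\pi^{-1}\log(1/\la)$ if $N=2s=1$. Thus Corollary \ref{cor.levy} contains all the ranges and rates quoted in the Introduction. Part (iii) is a nonlinear counterpart of the Chung--Fuchs recurrence test.

\noindent(ii) The lattice equation $\partial_tu(x)=\sum_{|y-x|=1}(\log u(y)-\log u(x))$ on $\Z^2$ has $\Sigma=2I$. Its limit solution therefore vanishes exactly at time $\sum_xu_0(x)/4\pi$.

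\noindent(iii) The Sierpi\'nski gasket graph has $p_t(o,o)\asymp t^{-\log3/\log5}$ \cite{J}. By Theorem \ref{th.exp}, and by \eqref{kpow} at the endpoint, solutions exist there if and only if $n<\log(5/3)/\log3$.

\medskip

\noindent{\sc Outline and further results.} Section \ref{sec.lin} contains the linear tools and Section \ref{sec.app} the construction of $\bar u$. Theorem \ref{th.law} is proved in Sections \ref{sec.inf}--\ref{sec.weak}, and the other statements above in Section \ref{sec.kappa}. Sections \ref{sec.ell} and \ref{sec.dir} treat the elliptic equation and the Dirichlet problem. Section \ref{sec.comm} shows that (D) cannot be omitted from Theorem \ref{th.test}.

\section{Linear tools and barriers}\label{sec.lin}

We start with three elementary facts.

\smallskip\noindent(a) If $y\ge0$ and $Ry$ is finite on a set of positive measure, then $y$ is finite almost everywhere. This follows from irreducibility.

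\smallskip\noindent(b) If $L$ is recurrent, then $\la G_\la1=\la G^*_\la1=1$. So $L$ is conservative and $\la G_\la$, $\la G_\la^*$ preserve integrals. Indeed, $e=1-\la G_\la1\ge0$ satisfies $\la G_0e=\sum_{j\ge1}(\la G_\la)^je\le1$, hence $e=0$. The same applies to the adjoint, which is recurrent by duality.

\smallskip\noindent(c) If $w,f\ge0$ and $Lw\le f$, then $\la G_\la w\le w+G_\la f$ also for $0<\la<1$. To see this, use $R^jw\le w+\sum_{i=1}^jR^if$ and $G_\la=\sum_{j\ge1}(1-\la)^{j-1}R^j$.

\smallskip The first lemma is a form of the inequality of Kato and Brezis--Strauss \cite{BS}.

\begin{lemma}\label{kato}
If $Lz\ge F\in L^1$ and $z_+\in L^1$, then $\int_{\{z>0\}}F\le0$.
\end{lemma}

\begin{proof}
We have $\la G_\la z_+-z_+\ge\one_{\{z>0\}}G_\la F$, and the integral of the left-hand side is at most $0$. Hence $\int_{\{z>0\}}\la G_\la F\le0$. Let $\la\to\infty$.
\end{proof}

Part (ii) of the next lemma is proved by the filling scheme \cite{CO,Ro}.

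\begin{lemma}\label{fill}
Let $F\in L^1$.

\noindent{\rm(i)} If $0\le y<\infty$ and $Ry-y\le F$, then $L(Ry)\le F$.

\noindent{\rm(ii)} If $\int F>0$, there is a finite $Z\ge0$ with $LZ\le F$.

\noindent{\rm(iii)} If $L$ is recurrent and $LZ\le F$ for some finite $Z\ge0$, then $\int F\ge0$.
\end{lemma}

\begin{proof}
(i) For $\la\ge1$ the functions $G_\la y\le Ry$ and $G_\la Ry\le G_\la y+G_\la F$ are finite. The resolvent identity $R=G_\la+(\la-1)G_\la R$ gives $\la G_\la Ry-Ry=G_\la Ry-G_\la y\le G_\la F$.

(ii) Put $y_0=0$ and $y_{j+1}=(Ry_j-F)_+$. These functions are integrable and increase to some $y$ with $y=(Ry-F)_+$. On $E_j=\{y_{j+1}>0\}$ we have $F=Ry_j-y_{j+1}$, so
\[
\int_{E_j}F\le\|y_j\|_1-\|y_{j+1}\|_1\le0 .
\]
Suppose that $y=\infty$ on a set of positive measure. Then $Ry\equiv\infty$ by (a), so $y\equiv\infty$ and $E_j\uparrow X$. This contradicts $\int F>0$. Thus $y$ is finite and $Ry-y\le F$, and we take $Z=Ry$.

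(iii) We have $RZ-Z\le RF$ and $\int RF=\int F$. If this integral is negative, choose $0\not\equiv e\in L^1_+$ with $\int(-RF-e)>0$. The proof of (ii) gives a finite $y\ge0$ with $Ry-y\le-RF-e$. Then $Y=Z+y$ satisfies $e+RY\le Y$. Iterating, $G_0e\le Y<\infty$, which contradicts recurrence.
\end{proof}

\begin{lemma}\label{trans}
Let $L$ be transient. If $z,f\in L^1_+$ and $z\le Rz+Rf$, then $z\le G_0f$. Moreover, $\kappa=\infty$.
\end{lemma}

\begin{proof}
By iteration $z\le R^jz+G_0f$, and $R^jz\to0$ because $G_0z<\infty$. Suppose now that $L$ is conservative and that $w$ is a barrier with source $f$. For $k>0$ the function $z=(k-w)_+\le kb(w)/b(k)$ is integrable. Since $k-w\le R(k-w)+Rf$, we have $z\le Rz+R|f|$. Therefore $k\le w+G_0|f|$ for every $k$, which is absurd.
\end{proof}

This proves the first half of Theorem \ref{th.rec}. Together with Lemma \ref{fill}(iii), it also shows that $\kappa\ge0$. The next lemma says that the source of a barrier can be prescribed at will, as long as its integral exceeds $\kappa$.

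\begin{lemma}\label{move}
Let $f\in L^1$ with $\int f>\kappa$, and let $\eta>0$. There is a barrier $w$ with $Lw\le f-b(w)/\eta$.
\end{lemma}

\begin{proof}
Take a barrier $w_0$ whose source satisfies $\int f_0<\int f$. Adding a constant to $w_0$ does not change its source, and $\int b(w_0+k)\to0$ as $k\to\infty$. So we may assume that $F=f-f_0-b(w_0)/\eta$ has positive integral. Take $Z$ from Lemma \ref{fill}(ii) and put $w=w_0+Z$. Since $b(w)\le b(w_0)$, this function has the required properties.
\end{proof}

In the opposite direction, every subsolution produces barriers.

\begin{lemma}\label{aver}
Let $L$ be conservative. Let $u\ge0$ be integrable on $X\times(0,t)$, with $\int_0^t|\phi(u)|\dd t'<\infty$. If $W=-\int_0^t\phi(u)\dd t'$ satisfies $LW\le F\in L^1$, then $\kappa t\le\int F$.
\end{lemma}

\begin{proof}
Let $y$ and $B$ be the averages over $(0,t)$ of the negative and positive parts $\phi(u)_-$ and $\phi(u)_+$. Then $B\in L^1$ and $y=W/t+B$, so
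\[
Ry-y\le F_1:=t^{-1}RF+RB-B .
\]
By Lemma \ref{fill}(i), $w=Ry$ satisfies $Lw\le F_1$. For every constant $Y>0$ we have
\[
\phi(u)_-\ge Y\Big(1-\frac u{b(Y)}\Big),
\]
because the right-hand side is nonpositive if $u\ge b(Y)$, while $\phi(u)<-Y$ if $u<b(Y)$. We average in time and apply $R$. With $U=R\big(t^{-1}\int_0^tu\dd t'\big)\in L^1$ we get
\[
w\ge Y\Big(1-\frac U{b(Y)}\Big).
\]
Outside one null set this holds for all rational $Y>0$, hence for all $Y>0$. Given $\sigma>1$, choose $Y=\sigma w(x)+1$ at the point $x$. This gives
\[
b(\sigma w+1)\le\frac\sigma{\sigma-1}\,U .
\]
So $\sigma w+1$ is a barrier with source $\sigma F_1$. By Lemma \ref{trans}, $L$ is recurrent, and then $\int F_1=t^{-1}\int F$ by (b). Let $\sigma\downarrow1$.
\end{proof}

\section{The approximate problems}\label{sec.app}

The construction is standard \cite{BS,CL,CP}. We recall it because we will work on the time-discrete scheme.

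\point{The resolvent equation.} Let $\tau>0$ and $f\in L^1$ with $0\le f\le k$. There is $v\in L^1$ with $0\le v\le k$, $\phi^\eps(v)\in D(L)$ and
\begin{equation}\label{res}
v-\tau L\phi^\eps(v)=f .
\end{equation}
Indeed, $\beta=(\phi^\eps)^{-1}$ satisfies $0<c_1\le\beta'\le c_2$ on $[0,\phi^\eps(k)]$. The map $z\mapsto(c_2-\tau L)^{-1}(f+c_2z-\beta(z))$ sends $\{z\in L^1:0\le z\le\phi^\eps(k)\}$ into itself and has Lipschitz constant at most $1-c_1/c_2$. If $z$ is its fixed point, we take $v=\beta(z)$.

\point{Comparison.} Let $v'$ solve \eqref{res} with data $f'$ and parameter $\eps'\le\eps$. The function $z=\phi(v'+\eps')-\phi(v+\eps)$ is an element of $D(L)$ minus a nonnegative constant. Hence $z_+\in L^1$ and $\tau Lz\ge(v'-f')-(v-f)$. Lemma \ref{kato} gives
\begin{equation}\label{cmp0}
\|(v'+\eps'-v-\eps)_+\|_1\le\|(f'+\eps'-f-\eps)_+\|_1 .
\end{equation}

\point{The evolution.} By \eqref{cmp0} with $\eps'=\eps$, the resolvents are order preserving contractions of the closed set $\{v\in L^1:0\le v\le k\}$. The domain of $L\phi^\eps$ is dense in this set, since $\beta(\la G_\la\phi^\eps(v))\to v$ as $\la\to\infty$. For bounded $u_0$, the Crandall--Liggett theorem \cite{CL} shows that the scheme
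\begin{equation}\label{euler}
v_j-\tau L\phi^\eps(v_j)=v_{j-1},\qquad v_0=u_0,
\end{equation}
converges as $\tau\to0$, in $L^1$ and locally uniformly in time, to a function $v_\eps\in C([0,\infty);L^1)$. This defines the solution of \eqref{approx}. The resulting semigroup extends to $L^1_+$ by continuity. We have $\|v_j\|_1\le\|u_0\|_1$, and for two data $u_0',u_0$ and $\eps'\le\eps$,
\begin{equation}\label{cmp}
\|(u'_{\eps'}(t)-u_\eps(t))_+\|_1\le\|(u_0'+\eps'-u_0-\eps)_+\|_1 .
\end{equation}
In particular, $u_\eps$ is monotone in $\eps$ and in $u_0$.

\point{The integrated equation.} We sum \eqref{euler} and use that $L$ is closed. This gives $L\int_0^t\phi^\eps(v_\eps)\dd t'=v_\eps(t)-u_0$ for bounded data. Since $0\le\phi^\eps(v)\le C_\eps v$, the identity extends to $u_0\in L^1_+$ by truncation of the datum. For conservative $L$ it reads
\begin{equation}\label{Weps}
LW_\eps(t)=u_0-v_\eps(t),\qquad W_\eps(t):=-\int_0^t\phi(u_\eps)\dd t' .
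\end{equation}

\begin{prop}\label{semi}
The maps $u_0\mapsto\bar u(t)$ form a semigroup of order preserving contractions of $L^1_+$, and $\|\bar u(t)\|_1$ is nonincreasing in $t$.
\end{prop}

\begin{proof}
Order preservation, contraction and the bound $\|\bar u(t)\|_1\le\|u_0\|_1$ follow from \eqref{cmp} and Fatou's lemma. Let $\hat u_\eps$ be the approximations for the datum $\bar u(t_0)$. For $\eps'<\eps$, \eqref{cmp} gives
\begin{align*}
\|(u_{\eps'}(t_0+t)-\hat u_\eps(t))_+\|_1&\le\|(u_{\eps'}(t_0)-\bar u(t_0)-\eps)_+\|_1,\\
\|(\hat u_{\eps'}(t)-u_\eps(t_0+t))_+\|_1&\le\|(\bar u(t_0)+\eps'-u_\eps(t_0))_+\|_1 .
\end{align*}
The integrands on the right tend to $0$ as $\eps'\to0$, and they are bounded by $v_\eps(t_0)$ and $\bar u(t_0)$ respectively. Letting $\eps'\to0$ and then $\eps\to0$ gives the semigroup property. Monotonicity of the mass follows.
\end{proof}

\section{Instantaneous extinction when $\kappa=\infty$}\label{sec.inf}

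We prove Theorem \ref{th.law}(i) for $\kappa=\infty$. By contraction we may assume that $u_0$ is bounded. Fix a bounded $f\in L^1_+$ and let $q_\eps$ solve $q_\eps-L\phi^\eps(q_\eps)=f$. By \eqref{cmp0}, $q_\eps+\eps$ decreases to some $\bar q\in L^1_+$.

\step1{The elliptic limit is zero.} If $L$ is transient, $z=\phi^\eps(q_\eps)$ satisfies $z\le Rz+Rf$. Lemma \ref{trans} gives $\phi(q_\eps+\eps)\le\phi(\eps)+G_0f\to-\infty$, so $\bar q=0$.

If $L$ is recurrent, put $w_\eps=\phi(\|f\|_\infty+1)-\phi(q_\eps+\eps)\ge0$. Then $Lw_\eps=f-q_\eps\le f$. The $w_\eps$ increase to a function $w$, which satisfies $\la G_\la w\le w+G_\la f$ for $\la\ge1$. Suppose that $\bar q\not\equiv0$. Then $w$, and hence $Rw$, is finite on a set of positive measure. By (a), $w$ is finite almost everywhere. Since $b(w)\le\bar q$, it is a barrier, which contradicts $\kappa=\infty$.

\step2{An integral inequality.} We apply Lemma \ref{kato} to $\phi^\eps(v_j)-\phi^\eps(q_\eps)$. With $E_j=\{v_j>q_\eps\}$, this gives $\int_{E_j}(v_j-v_{j-1})\le\tau\int_{E_j}(q_\eps-f)$. Moreover $\int_{E_j}q_\eps\le\|v_j\|_1\le\|u_0\|_1$. Therefore
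\[
\|(v_j-q_\eps)_+\|_1-\|(v_{j-1}-q_\eps)_+\|_1+\tau\int_{E_j}f\le\tau\|u_0\|_1 .
\]
We sum over $j$ and let $\tau\to0$ along a sequence for which the scheme converges almost everywhere. Fatou's lemma yields
\[
\int_0^t\int_{\{v_\eps(t')>q_\eps\}}f\dd m\dd t'\le(1+t)\|u_0\|_1 .
\]

\step3{Conclusion.} As $\eps\to0$ we have $v_\eps\to\bar u$ and, by Step 1, $q_\eps\to0$. By Fatou's lemma again,
\[
\int_0^t\int_{\{\bar u(t')>0\}}f\dd m\dd t'\le(1+t)\|u_0\|_1 .
\]
The right-hand side does not depend on $f$, so $\bar u(t')=0$ for almost every $t'$. Since the mass is nonincreasing, $\bar u(t)=0$ for every $t>0$.\qed

\section{Existence and the mass law when $\kappa<\infty$}\label{sec.fin}

We prove Theorem \ref{th.law}(i) and (ii) for $\kappa<\infty$. The operator is now recurrent, hence conservative. Put $M=\|u_0\|_1$ and fix $0<t<T^*$.

\step1{The main estimate.} Let $u_0$ be bounded. Choose $c>\kappa$ and $\eta>0$ with $c(t+\eta)\le M$. Lemma \ref{move} provides a barrier $w$ with $Lw\le cu_0/M-b(w)/\eta$. Hence
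\begin{equation}\label{super}
L\big((t'+\eta)w\big)\le u_0-b(w)\qquad\text{for }0\le t'\le t .
\end{equation}
We claim that
\begin{equation}\label{key}
W_\eps(t)\le(t+\eta)w\qquad\text{for every }\eps .
\end{equation}
Take $\tau$ with $t/\tau$ an integer, and for $0\le j\le t/\tau$ put
\[
D_j=-\tau\sum_{i=1}^j\phi(v_i+\eps)-(j\tau+\eta)w .
\]
By \eqref{euler} and \eqref{super},
\[
LD_j\ge(u_0-v_j)-(u_0-b(w))=b(w)-v_j .
\]
Clearly $D_0\le0$. Suppose that $D_{j-1}\le0$. On $E=\{D_j>0\}$ we have $D_j>D_{j-1}$, that is, $-\phi(v_j+\eps)>w$. Equivalently,
\[
b(w)>v_j+\eps\qquad\text{on }E .
\]
Thus $m(E)\le\eps^{-1}\int b(w)<\infty$. Since $D_j\le t|\phi(\eps)|$, it follows that $(D_j)_+\in L^1$. Lemma \ref{kato} gives
\[
\eps\,m(E)\le\int_E\big(b(w)-v_j\big)\le0 .
\]
So $D_j\le0$ for all $j$, and \eqref{key} follows as $\tau\to0$.

\step2{The limit is a weak solution.} Let $u_0\in L^1_+$. As $\eps\downarrow0$, $W_\eps(t)$ increases to $W(t)=-\int_0^t\phi(\bar u)\dd t'$. It is bounded below by $W_1(t)$, which is integrable because $0\le\phi(v+1)\le Cv$.

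Choose $k$ with $\|\min(u_0,k)\|_1>\kappa t$. Step 1 for this datum, together with monotonicity in the datum, bounds $W(t)$ above by a multiple of a barrier. Hence $W(t)$ and $R|W(t)|$ are finite, and so is $\int_0^t|\phi(\bar u)|\dd t'$. Equation \eqref{Weps} means
\[
\la G_\la W_\eps(t)-W_\eps(t)=G_\la u_0-G_\la u_\eps(t)+\eps/\la .
\]
By monotone convergence, $LW(t)=u_0-\bar u(t)$. So $\bar u$ is a weak solution on $(0,T^*)$.

\step3{The mass law.} Lemma \ref{aver} gives $\|\bar u(t)\|_1\le M-\kappa t$. For the opposite inequality let $u_0$ be bounded. By \eqref{key}, $Z=(t+\eta)w-W(t)$ is nonnegative and finite, and
\[
LZ\le\frac{c(t+\eta)}M\,u_0-u_0+\bar u(t).
\]
Lemma \ref{fill}(iii) yields $\|\bar u(t)\|_1\ge M-c(t+\eta)$. Letting $c\downarrow\kappa$ and $\eta\downarrow0$ proves \eqref{law} for $t<T^*$. The case $t\ge T^*$ follows because the mass is nonincreasing, and unbounded data follow by contraction.

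\step4{Continuity in time.} By Proposition \ref{semi} it is enough to prove continuity at time $0$. Let $\Phi=\int_0^t|\phi(\bar u)|\dd t'$. By Step 2, $\Phi$ and $R\Phi$ are finite, so both are bounded on some set $E$ with $0<m(E)<\infty$. The function $\zeta=R^*\one_E$ is positive, bounded and integrable, and $\int\zeta\Phi<\infty$. As $\delta\downarrow0$, dominated convergence gives
\[
\int\zeta\,(u_0-\bar u(\delta))=\int\zeta\,W(\delta)-\int_EW(\delta)\longrightarrow0 .
\]
On the other hand, $(\bar u(\delta)-u_0)_+\le\eps+|v_\eps(\delta)-u_0|$ for every $\eps$, so $\int\zeta\,(\bar u(\delta)-u_0)_+\to0$. Adding the two limits, $\int\zeta\,(u_0-\bar u(\delta))_+\to0$. Since $\zeta>0$ and $(u_0-\bar u(\delta))_+\le u_0$, this implies $(u_0-\bar u(\delta))_+\to0$ in $L^1$. Finally $\|\bar u(\delta)\|_1\le M$, so $\bar u(\delta)\to u_0$ in $L^1$.\qed

\section{Other classes of solutions}\label{sec.weak}

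\point{Weak subsolutions.} Lemma \ref{aver} with $F=u_0-u(t)$ is the inequality $\|u(t)\|_1\le\|u_0\|_1-\kappa t$. It forces $T\le T^*$.

\point{Strong solutions.} Let $u$ be a strong solution, and let $v_j$ solve \eqref{euler} with datum $\min(u_0,k)$. Put $\Theta_j(t)=\|(u(t)-v_j-\eps)_+\|_1$ and $E=\{u(t)>v_j+\eps\}$. The positive part of $\phi(u(t))-\phi(v_j+\eps)$ is at most $C_\eps u(t)$, so Lemma \ref{kato} applies to this function. For almost every $t$ we obtain
\[
\Theta_j'(t)=\int_E\partial_tu\le\int_E\frac{v_j-v_{j-1}}\tau\le\frac{\Theta_{j-1}(t)-\Theta_j(t)}\tau .
\]
Let $\tau\to0$, and let $u_{\eps,k}$ be the approximate solution for the truncated datum. The continuous function $\Theta(t,t')=\|(u(t)-u_{\eps,k}(t'))_+\|_1$ satisfies $(\partial_t+\partial_{t'})\Theta\le0$ in the sense of distributions. Hence $\Theta(t,t)\le\Theta(0,0)\le\|(u_0-k)_+\|_1$. Letting $k\to\infty$ and $\eps\to0$ gives $u\le\bar u$. This completes the proof of Theorem \ref{th.law}.

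\point{Distributional solutions for L\'evy operators.} Let $L$ be a L\'evy operator on $\R^N$ with jump measure $\nu$. Let $u$ have the integrability required in Definition \ref{def.sol}, and suppose that $LW=F:=u_0-u(t)$ holds only in the sense of distributions. For this to make sense, $|W|$ and $\int_{|y|>1}|W(\cdot+y)|\,\nu(\mathrm dy)$ are assumed locally integrable. We check that $LW\le F$ in the sense of \eqref{ext}.

We have $W\ge-B$ for some $B\in L^1_+$. The mollified functions satisfy $LW_\delta=F_\delta$ pointwise. For $\chi\in C_c^\infty$ with $0\le\chi\le1$, put
\[
\zeta=\la\chi\,(W_\delta+B_\delta)-\la B_\delta-F_\delta\le(\la-L)W_\delta .
\]
The function $\zeta$ and its derivatives vanish at infinity. So $D=G_\la\zeta-W_\delta$ is smooth, has nonpositive upper limit at infinity, and satisfies $(\la-L)D\le0$. It cannot have a positive maximum, hence $D\le0$. Letting $\chi\uparrow1$ gives $\la G_\la W_\delta\le W_\delta+G_\la F_\delta$. We conclude by Fatou's lemma as $\delta\to0$.

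\section{Computation of the critical flux}\label{sec.kappa}

In the first two subsections $L$ is recurrent. We will use the identity
\begin{equation}\label{cake}
\int b(w)=\int_0^1m\{w<|\phi(r)|\}\dd r\qquad(w\ge0).
\end{equation}
The resolvent identity gives $g(\la)\le g(\mu)\le(\la/\mu)g(\la)$ for $\mu<\la$. Therefore $g$ is continuous, $g(\Lambda(y))=y$, and $\la g(\la)$ is nondecreasing. It follows that $V$ is nondecreasing.

\subsection{Proof of Theorem \ref{th.test}}

\step1{The lower bound.} Let $\kappa<c_0<c$. By Lemma \ref{move} there is a barrier $w$ with source $f\ge0$ and $\int f=c_0$. Choose $k$ so large that $h'=h\one_{\{w\le k\}}$ has integral $\theta>c_0/c$. The function $\rho=\la G^*_\la h'$ satisfies $\int\rho=\theta$ and $0\le\rho\le\la g(\la)$. We multiply the inequality in (c) by $h'$ and integrate:
\[
\int w\rho\le\int wh'+\int fG_\la^*h'\le k+c_0g(\la).
\]
Take $\la=\Lambda(y/c)$, so that $g(\la)=y/c$ and $\la g(\la)=1/V(y/c)$. Then
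\[
y\Big(\theta-\frac{m\{w<y\}}{V(y/c)}\Big)\le y\int_{\{w\ge y\}}\rho\le k+\frac{c_0}c\,y .
\]
Thus $m\{w<y\}\ge\frac12(\theta-c_0/c)V(y/c)$ for large $y$. By \eqref{cake}, the integral in \eqref{kstar} converges. Hence $\kappa_*\le c$, and so $\kappa_*\le\kappa$.

\step2{The upper bound under {\rm(D)}.} Put $\hat p(\la)=\int_0^\infty e^{-\la t}p(t)\dd t$. By (D), $g(\la)\le\hat p(\la)+C_0$. So
\[
a_\la:=C_0+\hat p(\la)-G_\la h\ge g(\la)-G_\la h\ge0,\qquad La_\la=h-\la G_\la h\le h .
\]
As $\la\to0$, $a_\la$ converges to the finite function $a_0=C_0+\int_0^\infty(p-P_th)\dd t$. By Fatou's lemma, $La_0\le h$. Moreover,
\[
a_0-a_\la=\int_0^\infty(1-e^{-\la t})(p-P_th)\dd t\ge-C_0 .
\]
Hence $a=a_0+C_0$ satisfies $La\le h$ and $a\ge g(\la)-G_\la h$ for all $\la>0$.

Let $\kappa_*<c_0<c$ and $\la=\Lambda(y/c_0)$. Since $\int G_\la h=1/\la$, Chebyshev's inequality gives
\[
m\{ca<y\}\le m\Big\{G_\la h>\frac y{c_0}-\frac yc\Big\}\le\frac c{c-c_0}\,V(y/c_0).
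\]
By \eqref{cake}, $ca$ is a barrier with source $ch$. So $\kappa\le c$, and therefore $\kappa\le\kappa_*$.

\step3{The model nonlinearities.} For $\phi=\log$ the integral in \eqref{kstar} equals $c\int_0^\infty V(y)e^{-cy}\dd y$. Since $V$ is nondecreasing,
\[
\kappa_*=\limsup_{y\to\infty}\frac{\log V(y)}y=\limsup_{y\to\infty}\frac{\log(1/\Lambda(y))}y .
\]
This is \eqref{klog}, because $g(\Lambda(y))=y$ and $\Lambda(g(\la)+1)<\la$.

For $\phi_n$ with $n>0$, and for any $c$, the integral converges if and only if $\int_1^\infty\Lambda(y)^{-1}y^{-2-1/n}\dd y$ does. We insert $\Lambda(y)^{-1}=\int_{\{g(\la)<y\}}\la^{-2}\dd\la$ and use Fubini's theorem to obtain \eqref{kpow}.\qed

\subsection{Proof of Theorems \ref{th.rec} and \ref{th.exp}}

\step1{A family of barriers.} We sum a series of equilibrium potentials, as in the usual construction of Evans potentials. Let $0<m(K)<\infty$. The map $\psi\mapsto G_{1+\la}(\one_K+\one_{X\setminus K}\psi)$ is a strict contraction of $\{\psi\in L^1:0\le\psi\le1\}$. Its fixed point satisfies
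\[
\psi_\la=G_\la f_\la,\qquad f_\la:=\one_K(1-\psi_\la).
\]
Put $\omega(\la)=\int f_\la$. Then $\int\psi_\la=\omega(\la)/\la$ and $L(1-\psi_\la)\le f_\la$. Also, for every $h_1\in L^1_+$,
\begin{equation}\label{cap}
\int f_\la\,G_\la^*h_1=\int\psi_\la h_1\le\|h_1\|_1 .
\end{equation}
Let $\alpha_j,\la_j>0$ satisfy $\sum\alpha_j\omega(\la_j)<\infty$, and put
\[
w=\sum_j\alpha_j(1-\psi_{\la_j}),\qquad f=\sum_j\alpha_jf_{\la_j}\in L^1 .
\]
By monotone convergence, $\la G_\la w\le w+G_\la f$. On $K$ we have $w=f<\infty$, so $w$ is finite almost everywhere by (a). Thus
\begin{equation}\label{level}
Lw\le f,\qquad m\{w<\alpha_j/2\}\le m\{\psi_{\la_j}>1/2\}\le2\omega(\la_j)/\la_j .
\end{equation}
If $\int b(w/k)<\infty$ for every $k\ge1$, then $\kappa\le k^{-1}\int f$ for every $k$, and so $\kappa=0$.

\step2{End of the proof of Theorem \ref{th.rec}.} We have $0\le f_\la\le\one_K$, and $G^*_\la\one_K\uparrow\infty$ as $\la\downarrow0$. So \eqref{cap} with $h_1=\one_K$ shows that $\omega(\la)\to0$. Take $\alpha_j=j$ and $\la_j$ with $\omega(\la_j)\le2^{-j}$. By \eqref{level}, $Q(y)=m\{w<y\}$ is finite for every $y$. Choose a singular $\phi$ with $b(j)\,Q((j+1)^2)\le2^{-j}$ for all $j\ge1$. Then, for every $k$,
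\[
\int b(w/k)\le\sum_{j\ge0}b(j)\,Q(k(j+1))<\infty .
\]

\step3{Proof of Theorem \ref{th.exp}.} Let $\gamma=1-d_s/2$, so that $n_c=\gamma/(1-\gamma)$. If $n>n_c$, then $g(\la_j)\le\la_j^{-n/(n+1)}$ along a sequence $\la_j\to0$. Each interval $(\la_j,2\la_j)$ contributes at least $1/2$ to the integral in \eqref{kpow}. Hence $\kappa\ge\kappa_*=\infty$.

If $0\le n<n_c$, choose $\gamma'$ and $\sigma$ with $n(1-\gamma')<\sigma<\gamma'<\gamma$. Take $K$ and $h_1$ from (H). By \eqref{cap}, $\omega(\la)\le\|h_1\|_1/g(\la)\le C\la^{\gamma'}$ for $\la<1$. We may therefore use $\la_j=2^{-j}$ and $\alpha_j=2^{j\sigma}$. Then \eqref{level} gives
\[
m\{w<y\}\le C(1+y)^{(1-\gamma')/\sigma}.
\]
Since $n(1-\gamma')/\sigma<1$, \eqref{cake} shows that $\int b(w/k)<\infty$ for every $k$.\qed

\subsection{Concrete operators}\label{sec.ex}

\noindent\textbf{Condition (H).} In the three cases below, the maximum principle shows that $g(\la)$ is the supremum of $G^*_\la h$ on the support of $h$.

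On a countable space, take $h=h_1$ concentrated at a point $o$, and $K=\{o\}$. On a connected manifold, take $h$ supported in a small ball $K$. The local Harnack inequality gives $\sup_KG_\la h\le C(\inf_KG_\la h+1)$ for $0<\la<1$. Since $\inf_KG_\la h\ge\inf_KRh>0$, a multiple of $h$ serves as $h_1$. For a L\'evy operator on $\R^N$, $G^*_\la$ is the convolution with a measure $\mu_\la$. On $K=B_1$ we have $G^*_\la\one_{B_1}\le\mu_\la(B_2)\le G^*_\la\one_{B_3}$, so we take $h=\one_{B_1}/|B_1|$ and $h_1=\one_{B_3}/|B_1|$.

\begin{proof}[Proof of Corollary \ref{cor.levy}]
Let $\Sigma_\ell$ be the covariance matrix of the process at time one, after removing the jumps longer than $\ell$. By irreducibility, $\Sigma_\ell$ is positive definite for large $\ell$. The L\'evy--Khintchine formula gives
\begin{equation}\label{quad}
\mathrm{Re}\,\Psi(\xi)\ge\big(\tfrac12+o(1)\big)\,\xi\cdot\Sigma_\ell\,\xi\qquad\text{as }\xi\to0 .
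\end{equation}
Let $h$ be a Fej\'er kernel: a bounded probability density whose Fourier transform $\hat h$ is nonnegative and is supported in a small ball, on which $\mathrm{Re}\,\Psi\ge c|\xi|^2$. Then
\[
g(\la)\le g_2(\la):=(2\pi)^{-N}\int\frac{\hat h(\xi)}{\la+\mathrm{Re}\,\Psi(\xi)}\dd\xi .
\]
If $g_2$ is bounded, $L$ is transient. This proves (i).

(iii) If $L$ is symmetric, $\Psi$ is real and $g=g_2$. Put $p(t)=P_th(0)$. Then $P_th\le p(t)$, and
\[
\int_0^\infty\big(p(t)-P_th(x)\big)\dd t=(2\pi)^{-N}\int\frac{(1-\cos x\cdot\xi)\,\hat h(\xi)}{\Psi(\xi)}\dd\xi<\infty .
\]
So (D) holds, and $L$ is recurrent when $g$ is unbounded. If $\Psi(\xi)=0$, the process started at $0$ stays in $\{x\cdot\xi\in2\pi\Z\}$. Hence irreducibility implies $\Psi>0$ for $0<|\xi|\le1$. As $\hat h(0)=1$, either $g$ and $g_1$ are both bounded, or $g/g_1\to1$ as $\la\to0$. In the second case the inverse $\Lambda_1$ of $g_1$ satisfies $\Lambda(\sigma y)\le\Lambda_1(y)\le\Lambda(y/\sigma)$ for every $\sigma>1$ and large $y$. So both functions give the same $\kappa_*$.

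(ii) By \eqref{quad} and a linear change of variables,
\[
\limsup_{\la\downarrow0}\frac{g(\la)}{\log(1/\la)}\le\frac1{2\pi\sqrt{\det\Sigma_\ell}} .
\]
Theorems \ref{th.rec} and \ref{th.test} give $\kappa(L,\phi_n)=\infty$ for $n>0$, and $\kappa(L,\log)\ge2\pi\sqrt{\det\Sigma_\ell}$ for all large $\ell$. If the second moment is infinite, then $\det\Sigma_\ell\to\infty$. If it is finite and the mean is not zero, then $L$ is transient by the law of large numbers.

In the remaining case $\Sigma_\ell\to\Sigma$ and $\Psi(\xi)=\frac12\xi\cdot\Sigma\xi+o(|\xi|^2)$. Consider the real continuous function
\[
a(x)=(2\pi)^{-2}\int\frac{(1-e^{ix\cdot\xi})\,\hat h(\xi)}{\Psi(\xi)}\dd\xi .
\]
The integral of the modulus of the integrand is at most $C\log(2+|x|)$. So Fubini's theorem applies and gives $\la G_\la a-a=G_\la h$. Replacing $\Psi$ by $\frac12\xi\cdot\Sigma\xi$ changes $a$ by $o(\log|x|)$, and therefore
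\[
a(x)=\frac{1+o(1)}{\pi\sqrt{\det\Sigma}}\,\log|x|\qquad\text{as }|x|\to\infty .
\]
Thus $c\,(a-\inf a)$ is a barrier for $\phi=\log$, with source $ch$, whenever $c>2\pi\sqrt{\det\Sigma}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.rough}]
We use the estimates of Nash and Aronson \cite{Na,Ar} for $N=2$, and of Chen and Kumagai \cite{CK} for $N=1$. Both classes of operators are invariant under scaling, so the estimates hold for all $t>0$. They give $p_t(0,0)\ge c/t$ and, for some $\alpha>0$,
\[
p_t(x,y)\le C\min\Big\{\frac1t,\frac t{|x-y|^{2N}}\Big\},\qquad|p_t(x,y)-p_t(x',y)|\le\frac Ct\Big(\frac{|x-x'|^N}t\Big)^\alpha .
\]
Take $h=\one_{B_1}/|B_1|$ and $p(t)=P_th(0)$. The integral of $|P_th(x)-p(t)|$ over $t>1+|x|^N$ is bounded uniformly in $x$. So is the integral of $P_th(x)$ over $t<1+|x|^N$, since $P_th\le\|h\|_\infty$ everywhere and $P_th(x)\le Ct|x|^{-2N}$ for $|x|>2$. Thus (D) holds, and $L$ is recurrent because $\int_0^\infty p\dd t=\infty$.

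Finally, $\hat p\le g\le\hat p+C_0$, $p(t)\le C/t$, and $|p(t)-p_t(0,0)|\le Ct^{-1-\alpha}$. Hence $g(\la)=\int_1^{1/\la}p_t(0,0)\dd t+O(1)$, and \eqref{klog} gives the result.
\end{proof}

\section{The elliptic equation}\label{sec.ell}

Consider the equation
\begin{equation}\label{ell}
q-L\phi(q)=f,\qquad f\in L^1_+ .
\end{equation}
For $L=\Delta$ and non-singular $\phi$ this is the equation of \cite{BBC}. The singular fractional case is studied in \cite{BSV}. Let $q_\eps$ solve \eqref{res} with $\tau=1$. For unbounded $f$ it is obtained by truncation, and it still solves \eqref{res} because $L$ is closed. Put $\bar q=\lim(q_\eps+\eps)$.

\begin{theor}
We have $\|\bar q\|_1=(\|f\|_1-\kappa)_+$. If $L$ is conservative, \eqref{ell} has a positive integrable solution if and only if $\|f\|_1>\kappa$, and then $\bar q$ is the largest one.
\end{theor}

\begin{proof}
Let $q$ be a positive integrable solution. Lemma \ref{aver}, with $u\equiv q$ and $t=1$, gives $0<\|q\|_1\le\|f\|_1-\kappa$. Lemma \ref{kato}, applied to $\phi(q)-\phi(q_\eps+\eps)$, gives $q\le q_\eps+\eps$, hence $q\le\bar q$.

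If $\kappa=\infty$, then $\bar q=0$ by Step 1 of Section \ref{sec.inf} and contraction. Let $\kappa<\infty$. If $\bar q\not\equiv0$, monotone convergence and (a) show, as in that step, that $\bar q$ is a positive solution. It remains to prove that $\|\bar q\|_1\ge\|f\|_1-c$ whenever $\kappa<c<\|f\|_1$.

By Lemma \ref{move} there is a barrier with $Lw\le cf/\|f\|_1-b(w)$. The function $D=-\phi(q_\eps+\eps)-w$ is bounded above and satisfies $LD\ge b(w)-q_\eps$. On $\{D>0\}$ we have $b(w)>q_\eps+\eps$. So $D_+\in L^1$, and $D\le0$ by Lemma \ref{kato}. Hence $\bar q\ge b(w)>0$. Lemma \ref{fill}(iii), applied to $Z=w+\phi(\bar q)\ge0$, gives $c+\|\bar q\|_1-\|f\|_1\ge0$.
\end{proof}

\section{The Dirichlet problem}\label{sec.dir}

In \cite{BSV}, non-existence with zero boundary data is deduced from the Cauchy problem. The last section of that paper asks whether the non-existence range is in fact larger when $N=1$. It is as large as possible.

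\begin{theor}
Let $\Omega\subset\R^N$ be a bounded domain, $N\ge1$ and $0<s\le1$. Let $-L$ be the restricted or the spectral Dirichlet fractional Laplacian of order $s$. For every singular $\phi$, every $u_0\in L^1_+(\Omega)$ and every $t_0>0$, the solutions $u_\eps$ with boundary value $\eps$ satisfy
\[
\lim_{\eps\downarrow0}\ \sup_{t\ge t_0}\|u_\eps(t)\|_{L^1(\Omega)}=0 .
\]
\end{theor}

\begin{proof}
The first eigenvalue of $-L$ is positive, so $G_0$ is bounded on $L^2$ and $L$ is transient. By Theorems \ref{th.law} and \ref{th.rec}, $u_\eps(t_0)\downarrow0$. The convergence holds in $L^1(\Omega)$ by dominated convergence, and $\|u_\eps(t)\|_{L^1(\Omega)}$ is nonincreasing in $t$.
\end{proof}

Consequently, every solution that obeys the comparison principle with the $u_\eps$, as in \cite[Section 10]{BSV}, vanishes for $t>0$. This includes the cases $N=1$, $n<2s-1$ and $N=1$, $(s,n)=(1/2,0)$, in which the Cauchy problem is solvable.

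\section{Comments and open problems}\label{sec.comm}

\noindent$\bullet$ Without (D) the inequality $\kappa\ge\kappa_*$ can be strict, even for symmetric $L$. Let $X=\{0,1,2,\dots\}$ with $m(j)=e^j$, and join $0$ to each $j\ge1$ by an edge of conductance $c_j=1/(j(j+1))$. For $h=\one_{\{0\}}$,
\[
\frac1{g(\la)}=\la+\sum_{j\ge1}\frac{c_j\,\la e^j}{c_j+\la e^j}\sim\frac1{\log(1/\la)} .
\]
So $\kappa_*=1$ for $\phi=\log$. A barrier must satisfy $Rw(0)<\infty$, that is, $\sum c_jw(j)<\infty$. It must also satisfy $\sum e^{j-w(j)}<\infty$, which forces $w(j)\ge j$ for large $j$. These conditions are incompatible, so $\kappa=\infty$.

\medskip\noindent$\bullet$ For non-symmetric L\'evy operators on the line, Theorem \ref{th.exp} gives the critical exponent. At that exponent, and for general $\phi$, we have the variational formula and the bound $\kappa\ge\kappa_*$, but no exact test in terms of the symbol.

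\medskip\noindent$\bullet$ Solutions are in general not unique, already for planar logarithmic diffusion \cite{DP1,RVE}. By Theorem \ref{th.law}, a strong solution that loses mass at the minimal rate coincides with $\bar u$. We do not know whether the same is true of weak solutions for every symmetric $L$.

\end{document}
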